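\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cpx}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Uniqueness of the Twisted Scherk Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the properly embedded minimal surfaces in $\Real^3$ whose
quotient by a screw motion of angle $\theta\neq0$ has genus zero and
four ends. For $0<|\theta|<\pi$ the only one is Karcher's twisted
Scherk surface, and for $\theta=\pi$ there is none. No further symmetry
is assumed. We also give the classification for $2k$ ends when the
conformal structure of the quotient is cyclic.
\end{abstract}

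\maketitle

In \cite{Karcher}, Karcher twists the orthogonal singly periodic Scherk
surface, and more generally the symmetric saddle towers, about an axis.
The resulting embedded minimal surfaces are invariant under a screw
motion, and their quotients are punctured spheres with helicoidal ends.
Properly embedded minimal surfaces of genus zero and finite topology
have been classified in $\Real^3$ and in its quotients by one or two
translations. In the quotients by screw motions the problem is open,
and to our knowledge even the uniqueness of Karcher's simplest example
was not known. In this note we settle the case of four ends.

Identify $\Real^3$ with $\Cpx\times\Real$ and, for
$\theta\in(-\pi,\pi]$, let
\[
S_\theta(\xi,x_3)=(e^{i\theta}\xi,\,x_3+2\pi).
\]
Up to a similarity, every screw motion has this form. By a
\emph{$\theta$-tower} we mean a connected, properly embedded minimal
surface $\Sigma\subset\Real^3$ which is invariant under $S_\theta$ and
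whose quotient by $S_\theta$ is homeomorphic to a finitely punctured
sphere. We call the punctures the ends of the tower.

\begin{thm}\label{FourThm}
Let $\theta\neq0$. A $\theta$-tower with four ends exists if and only if
$|\theta|<\pi$. It is unique up to rotations about, and translations
along, the $x_3$-axis, and so is Karcher's twisted Scherk surface.
\end{thm}

For $\theta=0$ the towers are well understood. Meeks and Rosenberg
\cite{MR} showed that those with four ends of Scherk type form Scherk's
one-parameter family, and P\'erez and Traizet \cite{PT} classified those
with any number of such ends. P\'erez and Ros \cite{PerezRos} used the
L\'opez--Ros deformation \cite{LopezRos} to show that the only one with
helicoidal ends is the helicoid. The doubly periodic case is due to
Lazard-Holly and Meeks \cite{LHM}; see \cite{Perez} for a recent survey.
Scherk's family is now known to be unique without a genus hypothesis
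\cite{MW}, and even without periodicity \cite{Bi}. All of the results
on Scherk's family concern surfaces of quadratic area growth, whereas a
twisted tower has cubic area growth. Note that twisting also changes the
answer: a one-parameter family is replaced by a single surface.

Our argument uses the fact that a sphere with four punctures always has
conformal involutions. A sphere with more punctures need have no
automorphisms, and we do not classify all towers with six or more ends.
The argument does apply, however, under a purely conformal hypothesis.
We will see that for $\theta\neq0$ a tower has $2k$ ends, with limiting
normal pointing up at $k$ of them and down at the others. Call the tower
\emph{cyclic} if its quotient has a conformal automorphism of order $k$
which permutes each of these two sets transitively. Towers with four
ends are always cyclic, and so are towers with $2k$ ends which are
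invariant under rotation by $2\pi/k$ about the axis. Thus Theorem
\ref{FourThm} is the case $k=2$ of the following.

\begin{thm}\label{CyclicThm}
Let $k\geq2$ and $\theta\neq0$. A cyclic $\theta$-tower with $2k$ ends
exists if and only if $|\theta|<2\pi/k$. It is unique up to rotations
about, and translations along, the $x_3$-axis.
\end{thm}

The proof runs as follows when $k=2$. One conformal involution preserves
the height differential $dh$ and changes the sign of the Gauss map $g$.
It must be a rotation about the axis, and this puts $g$ in a normal form
depending on a real number $\beta\equiv\theta/2\pi \pmod 1$, a complex
number $\alpha$ and a L\'opez--Ros parameter $\rho$. A count of
tangencies with helicoids shows that $|\beta|<1$. Convexity of the level
curves then forces $\Sigma$ to contain horizontal lines, which
determines $\im\alpha$. A second conformal involution satisfies
$I^*dh=-dh$ and $g\circ I=\rho^2/g$. The period condition implies that
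either $\rho=1$, so that $I$ is a rotation about a normal line, or
$g\,dh$ has a vanishing period, which we exclude. One real equation for
$\re\alpha$ remains, and it is monotone.

\subsection*{Sources}
The strategy is that of Bernstein and Breiner \cite{BB} for genus-one
helicoids: a conformal involution supplied by the topology acts on the
Weierstrass data up to a constant, and the period conditions force this
constant to have modulus one unless the periods vanish. The surfaces
themselves, and their Weierstrass data, are due to Karcher
\cite{Karcher}. We reprove existence only to show that our range of
angles is sharp; the new assertions are uniqueness and non-existence.
Counting tangencies with a minimal foliation goes back to Rad\'o; see
\cite{HMW} for a general theory.

\section{Asymptotic properties of $\Sigma$ and its conformal automorphisms}
\label{SetupSec}

\subsection{The Weierstrass Representation and the Ends}
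We write $f=x_1+ix_2$. An oriented minimal surface is recovered from its
Gauss map $g$ and its height differential $dh$ by
\begin{equation}\label{Weier}
dx_3=\re dh,\qquad
df=\tfrac12\left(\overline{g^{-1}dh}-g\,dh\right).
\end{equation}
The zeros of $dh$ are exactly the zeros and poles of $g$, with the same
orders. For example, the data $g=ce^{\beta w}$, $dh=-i\,dw$ with
$\beta\in\Real\setminus\set{0}$ give a helicoid whose rulings turn
through the angle $\beta$ per unit height. We call $\beta$ its
\emph{twist}.

The only result on periodic surfaces that we need is the following
theorem of Meeks and Rosenberg \cite{MR}.

\begin{thm}\label{MRThm}
Let $M$ be a connected, orientable, properly embedded minimal surface of
finite topology in $\Real^3/S_\theta$. Then $M$ is conformally a compact
Riemann surface with finitely many punctures, across which $dh$ and
$dg/g$ extend meromorphically. The ends of $M$ are all asymptotic to
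planes, or all to flat vertical annuli, or all to ends of vertical
helicoids. In the last case $dh$ and $dg/g$ have simple poles at each
puncture, with the same residues as on the asymptotic helicoid.
\end{thm}

From now on $\Sigma$ is a $\theta$-tower with $\theta\neq0$. We write
$S=S_\theta$ and $M=\Sigma/S$, and let $\overline M$ be the Riemann
sphere compactifying $M$. As $M$ is orientable,
\begin{equation}\label{Equiv}
f\circ S=e^{i\theta}f,\qquad g\circ S=e^{i\theta}g.
\end{equation}

\begin{lem}\label{EndLem}
There are a holomorphic function $w$ on $\Sigma$ and a number
$\beta\in\Real\setminus\mathbb Z$, with $e^{2\pi i\beta}=e^{i\theta}$,
such that:
\begin{enumerate}
\item $\im w=x_3$, $dh=-i\,dw$ and $w\circ S=w+2\pi i$.
\item $R=e^w$ is a rational function on $\overline M$. Its zeros and
poles are simple and are exactly the ends. In particular, there are
$2k$ ends, where $k=\deg R$.
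\item $G=e^{-\beta w}g$ is a rational function on $\overline M$. Its
zeros and poles are exactly the zeros of $dw$, with the same orders.
\end{enumerate}
Moreover, $\Sigma$ is identified with
$\set{(q,w)\in M\times\Cpx: R(q)=e^w}$.
\end{lem}

\begin{proof}
A loop around the $j$-th end lifts to a path joining a point to its
image under some $S^{n_j}$. These loops generate $\pi_1(M)$ and $\Sigma$
is connected, so the $n_j$ have greatest common divisor $1$. This rules
out planar ends, for which $n_j=0$. In the other two cases of Theorem
\ref{MRThm}, the ends cut a large torus $\set{|\xi|=r}/S$ in disjoint,
essential, simple closed curves. Such curves are homotopic up to
orientation, so $|n_j|=1$ for all $j$. A flat vertical annulus with
$|n_j|=1$ requires $\theta=0$. Hence the ends are helicoidal. Since the
curves are homotopic, the ends have a common twist $\beta$, and
$e^{2\pi i\beta}=e^{i\theta}$.

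It follows that at each end $dh$ has residue $\pm i$ and
$dg/g-i\beta\,dh$ is holomorphic. So all periods of $dh$ on $M$ are
real. They therefore vanish on loops that lift to $\Sigma$, and $i\,dh$
has a primitive $w$ on $\Sigma$ satisfying (1). The residues of $dw$ are
$\pm1$, which gives (2). By \eqref{Equiv}, $G$ descends to $M$, and
$dG/G$ is holomorphic at the ends, which gives (3). Finally, the natural
map from $\Sigma$ to $\set{R(q)=e^w}$ is an equivariant map of
$\mathbb Z$-covers of $M$, and so is an isomorphism.
\end{proof}

A reflection in a vertical plane through the axis changes the signs of
$\theta$ and $\beta$. So we assume from now on that $\beta>0$. Then
$g=0$ at the zeros of $R$ and $g=\infty$ at its poles, and these are the
two sets of ends in the definition of a cyclic tower.

\subsection{The Automorphism of $\Sigma$}

\begin{lem}\label{CyclicLem}
If $k=2$, or if $\Sigma$ is invariant under rotation by $2\pi/k$ about
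the $x_3$-axis, then $\Sigma$ is cyclic.
\end{lem}

\begin{proof}
If $k=2$, the deck involution of the double cover $R$ exchanges its two
zeros and also its two poles. In the second case, the ends meet a large
horizontal circle centered on the axis in $2k$ points, at which the
normal points alternately up and down. The rotation moves each of these
points two places. So it preserves the orientation of $\Sigma$ and
induces the required automorphism of $M$.
\end{proof}

For the rest of the paper $k\geq2$ and
\[
\gamma=1-\tfrac1k\in[\tfrac12,1).
\]
We write $w=s+it$. For $\alpha=\sigma+i\tau$ with $0<\tau\leq\pi/2$, let
$D$ be the strip $\set{|t|<\tau}$, and define on $D$
\begin{equation}\label{gzero}
g_0(w)=e^{\beta w}
\left(\frac{\sinh\frac{\alpha-w}2}{\sinh\frac{\alpha+w}2}\right)^{\gamma},
\qquad g_0(0)=1.
\end{equation}
This function extends continuously to $\overline D\setminus\set{-\alpha}$
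and satisfies $g_0(-w)=1/g_0(w)$.

\begin{lem}\label{NormalLem}
A cyclic tower $\Sigma$ is invariant under rotation by $2\pi/k$ about the
$x_3$-axis, and $M$ meets the axis exactly at the two points where the
normal is vertical. After a vertical translation, a rotation about the
axis, and suitable choices of orientation and of $w$, there are $\alpha$
as above and $\rho>0$ with the following property. The set
$\Sigma\cap\set{|x_3|<\tau}$ has $k$ components, which are permuted
cyclically by the rotation, and $w$ identifies one of them with $D$ so
that
\begin{equation}\label{Normal}
g=\rho g_0,\qquad df=\tfrac i2\left(g\,dw+\overline{g^{-1}dw}\right).
\end{equation}
The function $f$ is continuous on $\overline D$ and vanishes exactly at
$\pm\alpha$.
\end{lem}

\begin{proof}
Let $J$ be the given automorphism. Choose a coordinate $z$ on
$\overline M$ with $z\circ J=\omega z$, where $\omega$ is a primitive
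$k$-th root of unity. The points $z=0,\infty$ are not ends. The
functions $R\circ J$ and $R$ have the same divisor and agree at $z=0$,
so they are equal. Thus $R$ is a M\"obius function of $z^k$, and $dw$
vanishes exactly at $0$ and $\infty$, to order $k-1$. By Lemma
\ref{EndLem}, after possibly replacing $z$ by $1/z$, $G$ is a constant
multiple of $z^{k-1}$.

Lift $J$ to $\Sigma$ by $J(q,w)=(Jq,w)$. This lift commutes with $S$ and
satisfies $g\circ J=\bar\omega g$. By \eqref{Weier},
$f\circ J=\bar\omega f+b$ for a constant $b$. Commutation with $S$ gives
$b=e^{i\theta}b$, so $b=0$ and $J$ is a rotation about the axis. Since
$\Sigma$ is embedded, it meets the axis exactly at the fixed points of
$J$, that is, over $z=0,\infty$.

Choose logarithms $w_0$ of $R(0)$ and $w_\infty$ of $R(\infty)$ with
$|\im(w_0-w_\infty)|\leq\pi$. These correspond to distinct points of
$\Sigma$ on the axis, so they have different heights. Reversing the
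orientation replaces $(g,w)$ by $(-1/\bar g,-\bar w)$. This preserves
heights and $\beta$, and exchanges the zeros and poles of $g$. So we may
assume that $\im w_0>\im w_\infty$. After adding a constant to $w$, we
have $w_0=\alpha$ and $w_\infty=-\alpha$ with $0<\tau\leq\pi/2$.

Now $w:\Sigma\to\Cpx$ is a cover of degree $k$, branched over
$\pm\alpha+2\pi i\mathbb Z$, with deck group generated by $J$. Also,
$z^k$ is a constant multiple of the quotient in \eqref{gzero}. So on a
component of $w^{-1}(D)$ the function $g$ is a constant multiple of
$g_0$, and a rotation makes the constant positive. The only branch
values in $\overline D$ are $\pm\alpha$, which gives the last assertion.
\end{proof}

\subsection{The Level Curves}\label{LevelSec}
In this subsection $f$ is any solution of \eqref{Normal} on $D$, with
$\beta>0$ not an integer. As $\gamma<1$, it extends continuously to
$\overline D$. Write $g=e^{u+iv}$ with $v(0)=0$. Then
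\begin{equation}\label{Derivs}
f_s=i\cosh u\;e^{iv},\qquad f_t=-\sinh u\;e^{iv}.
\end{equation}
So $e^{iv}$ is a unit normal to the level curve $s\mapsto f(s+it)$, and
\[
p=\re(fe^{-iv})
\]
is the support function of this curve. Since $v_s=\im(g'/g)$,
differentiating \eqref{gzero} gives
\begin{equation}\label{Curv}
v_s=\frac\gamma2\left(
\frac{\sin(\tau-t)}{\cosh(s-\sigma)-\cos(\tau-t)}+
\frac{\sin(\tau+t)}{\cosh(s+\sigma)-\cos(\tau+t)}\right).
\end{equation}
Recall that $\int_\Real \frac{\sin y\,dx}{\cosh x-\cos y}=2(\pi-y)$ for
$0<y\leq\pi$. Hence, for $|t|<\tau$,
\begin{equation}\label{Turn}
v_s>0,\qquad
\lim_{s\to\pm\infty}v=\beta t\pm\gamma(\pi-\tau).
\end{equation}
Here we used that $v$ is odd in $w$ and that $v-\beta t$ has limits
independent of $t$.

The points $\pm\alpha$ divide $\partial D$ into four half-lines.

\begin{lem}\label{BdryLem}
Suppose $f(\pm\alpha)=0$. If $\tau=\pi/2$, then $v$ is constant on each
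half-line, $p$ vanishes there, and $f$ maps it onto a straight ray from
the origin. If $\tau<\pi/2$, then $p>0$ on each half-line and
$\liminf p>0$ as $|s|\to\infty$ along it.
\end{lem}

\begin{proof}
The first claim follows from \eqref{Derivs} and \eqref{Curv}. If
$\tau<\pi/2$, then \eqref{Curv} shows that $v$ is strictly increasing on
each half-line, with total variation at most $\gamma(\pi-2\tau)<\pi$. On
the half-line $\set{t=\tau,\ s>\sigma}$, integrating \eqref{Derivs} gives
\[
p(s)=\int_\sigma^s\cosh u(s')\,\sin\bigl(v(s)-v(s')\bigr)\,ds'.
\]
The integrand is positive, and the part of the integral over
$(\sigma,\sigma+1)$ has a positive limit as $s\to\infty$. The other
half-lines are treated in the same way.
\end{proof}

We next expand $f$ as $s\to+\infty$. Put $\zeta=e^{-w}$. The function
$g$ continues to the half-plane $\set{s>|\sigma|}$, where
\[
g=ce^{\beta w}\bigl(1+a\zeta+O(\zeta^2)\bigr),\qquad
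c\neq0,\quad a=-2\gamma\sinh\alpha\neq0.
\]
Integrating term by term, we obtain
\begin{equation}\label{Expand}
f=f_\infty+\frac{ic}{2\beta}e^{\beta w}
\left(1+\frac{\beta a}{\beta-1}\zeta+\zeta^2F_1(\zeta)
+|\zeta|^{2\beta}\,\overline{F_2(\zeta)}\right),
\end{equation}
where $f_\infty$ is a constant and $F_1,F_2$ are holomorphic near $0$.
The function $\overline{f(-w)}$ solves \eqref{Normal} with $\rho$
replaced by $1/\rho$, and its support function is $p(-w)$. So there is a
corresponding expansion as $s\to-\infty$, with a constant $f_{-\infty}$.

If $f$ comes from a tower, then $f_{\pm\infty}=0$. Indeed, each of the
two half-planes is then an end of $\Sigma$ on which $S$ acts by
$w\mapsto w+2\pi i$, and \eqref{Equiv} gives
$f_{\pm\infty}=e^{i\theta}f_{\pm\infty}$.

\begin{lem}\label{AsympLem}
Suppose $f_{\pm\infty}=0$. As $s\to\pm\infty$, uniformly in $|t|\leq\tau$,
the function $\arg f-\beta t$ tends to a constant, and $\arg f-v$ tends
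to $\pm\pi/2$ modulo $2\pi$. Moreover:
\begin{enumerate}
\item If $\beta<1$, then $f$ differs from the leading term of its
expansion by $o(1)$, and $p\to0$.
\item If $\beta>1$ and $|t|<\tau$, then $p>0$ for large $|s|$. If also
$\tau<\pi/2$, this holds uniformly in $|t|\leq\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to consider $s\to+\infty$. We have
\[
e^{iv}=\frac c{|c|}\,e^{i\beta t}
\bigl(1+i\im(a\zeta)+O(|\zeta|^2)\bigr).
\]
Together with \eqref{Expand}, this gives the first assertions and (1).
For $\beta>1$ it gives
\[
p=\frac{|c|\,e^{\beta s}}{2\beta(\beta-1)}
\bigl(-\im(a\zeta)+O(e^{-2s})\bigr).
\]
Now (2) follows from
$-\im(a\zeta)=\gamma e^{-s}
\bigl(e^\sigma\sin(\tau-t)+e^{-\sigma}\sin(\tau+t)\bigr)$.
\end{proof}

\section{The Rotational Symmetries}\label{SymSec}
Let $\Sigma$ be a cyclic tower, normalized as in Lemma \ref{NormalLem}.
So far $\theta$ determines $\beta$ only modulo $1$, as the ends might
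make extra full turns in each period. Embeddedness prevents this. We
prove the following in Appendix \ref{App}.

\begin{prop}\label{TwistProp}
The twist of $\Sigma$ satisfies $\beta<1$.
\end{prop}

The first consequence is that $\Sigma$ contains horizontal lines.

\begin{lem}\label{LineLem}
$\tau=\pi/2$.
\end{lem}

\begin{proof}
As $\beta<1$, Lemma \ref{AsympLem} shows that $p\to0$ along $\partial D$.
By Lemma \ref{BdryLem} this is impossible if $\tau<\pi/2$.
\end{proof}

Now consider the conformal involution $I(w)=-w$ of $D$. It satisfies
\[
I^*dh=-dh,\qquad g\circ I=\rho^2/g .
\]
To show that $I$ is an isometry we use the period
\[
P=\int_{-\alpha}^{\alpha}g_0\,dw,
\]
taken along the straight segment. We first evaluate it. For $r>0$, let
\[
A(r)=\int_0^r y^{\beta-1}\left(\frac{1-y/r}{1+y}\right)^{\gamma}dy,
\qquad
B(r)=\int_0^1 y^{\beta-1}\left(\frac{1+y/r}{1-y}\right)^{\gamma}dy .
\]

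\begin{lem}\label{PeriodLem}
If $\alpha=\sigma+i\pi/2$ and $r=e^{2\sigma}$, then
\begin{equation}\label{PFormula}
e^{(\beta-\gamma)\sigma}P=
e^{i\pi(\beta-\gamma)/2}A(r)-e^{-i\pi(\beta+\gamma)/2}B(r).
\end{equation}
In particular, $P\neq0$ when $0<\beta<1$.
\end{lem}

\begin{proof}
As $s\to-\infty$, $g_0$ decays like $e^{\beta s}$. So by Cauchy's theorem
\[
P=\int_{-\infty}^{\sigma}g_0(s+\tfrac{i\pi}2)\,ds
-\int_{-\infty}^{-\sigma}g_0(s-\tfrac{i\pi}2)\,ds .
\]
On these two half-lines $v$ is constant. By \eqref{Turn} it equals
$\pi(\beta-\gamma)/2$ on the first and $-\pi(\beta+\gamma)/2$ on the
second. Substitute $y=e^{s+\sigma}$ in both integrals. Then
\eqref{gzero} gives
\[
|g_0|=e^{(\gamma-\beta)\sigma}y^\beta
\left(\frac{1-y/r}{1+y}\right)^\gamma
\quad\text{and}\quad
|g_0|=e^{(\gamma-\beta)\sigma}y^\beta
\left(\frac{1+y/r}{1-y}\right)^\gamma
\]
respectively, and \eqref{PFormula} follows. The two terms in
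\eqref{PFormula} can cancel only if $e^{i\pi\beta}=1$.
\end{proof}

\begin{lem}\label{RhoLem}
We have $\rho=1$ and $\re P=0$. The involution $I$ is induced by the
rotation by $180^\circ$ about the $x_1$-axis, which is normal to
$\Sigma$.
\end{lem}

\begin{proof}
Applying $I$ shows that $\int_{-\alpha}^\alpha g_0^{-1}dw=P$ as well.
Hence, by \eqref{Normal},
\begin{equation}\label{Close}
0=f(\alpha)-f(-\alpha)=\tfrac i2\left(\rho P+\rho^{-1}\overline P\right).
\end{equation}
Taking absolute values, either $\rho=1$ or $P=0$. Lemma \ref{PeriodLem}
excludes the second alternative. So $\rho=1$, and \eqref{Close} says that
$\re P=0$. Now $\overline{f(-w)}$ and $f(w)$ have the same differential
and both vanish at $\alpha$. Thus
$(x_1,x_2,x_3)\circ I=(x_1,-x_2,-x_3)$. The $x_1$-axis is the normal line
at the fixed point $w=0$, where $g=1$.
\end{proof}

It remains to solve the equation $\re P=0$.

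\begin{lem}\label{SolveLem}
Let $0<\beta<1$ and $\alpha=\sigma+i\pi/2$. If $\beta<1/k$, then
$\re P=0$ for exactly one $\sigma\in\Real$. Otherwise there is no such
$\sigma$.
\end{lem}

\begin{proof}
As $|\gamma-\beta|<1$, the equation is equivalent by \eqref{PFormula} to
\begin{equation}\label{MainEq}
\frac{A(r)}{B(r)}=
\frac{\cos\frac\pi2(\gamma+\beta)}{\cos\frac\pi2(\gamma-\beta)} .
\end{equation}
If $\beta\geq1/k$, then $1\leq\gamma+\beta<2$. The right side is then not
positive, and there is no solution.

Suppose $\beta<1/k$, so that also $\beta<\gamma$. By inspection, $A$ is
strictly increasing in $r$ and $B$ is strictly decreasing. As $r\to0$ we
have $A/B\to0$. As $r\to\infty$, monotone convergence and Euler's beta
integral give
\[
\frac AB\to
\frac{\Gamma(\beta)\Gamma(\gamma-\beta)/\Gamma(\gamma)}
{\Gamma(\beta)\Gamma(1-\gamma)/\Gamma(1+\beta-\gamma)}
=\frac{\sin\pi\gamma}{\sin\pi(\gamma-\beta)} .
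\]
The right side of \eqref{MainEq} is positive and equals
\[
\frac{2\cos\frac\pi2(\gamma+\beta)\sin\frac\pi2(\gamma-\beta)}
{\sin\pi(\gamma-\beta)}
=\frac{\sin\pi\gamma-\sin\pi\beta}{\sin\pi(\gamma-\beta)},
\]
which is less than this limit. So there is exactly one solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CyclicThm}: uniqueness and
non-existence]
Let $\Sigma$ be a cyclic $\theta$-tower. Applying the preceding results
to $\Sigma$ or to its mirror image gives $|\beta|<1/k\leq1/2$. Since
$2\pi\beta\equiv\theta$ modulo $2\pi$, it follows that
$\theta=2\pi\beta$. So $|\theta|<2\pi/k$, and $\theta$ determines $\beta$.

We may now assume that $\theta>0$. By Lemmas \ref{LineLem}, \ref{RhoLem}
and \ref{SolveLem}, $\beta$ determines $\alpha$ and $\rho$. Together with
$f(\alpha)=0$, these determine an open subset of $\Sigma$, and hence
$\Sigma$ by analytic continuation. The only motions used in the
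normalization were a vertical translation and a rotation about the axis.
\end{proof}

\section{Existence of the Towers}
We finish by checking that each solution given by Lemma \ref{SolveLem}
produces an embedded surface. Let $0<\beta<1/k$ and $\rho=1$, and let
$\alpha=\sigma+i\pi/2$ satisfy $\re P=0$. Let $f$ solve \eqref{Normal}
with $f(-\alpha)=0$. The computation in \eqref{Close} gives
$f(\alpha)=0$. Then $(f,t)$ is a minimal immersion of $D$, and by Lemma
\ref{BdryLem} its boundary consists of four horizontal rays issuing from
the axis.

\begin{lem}\label{WedgeLem}
The map $(f,t)$ properly embeds $D$ in the twisted wedge
\[
\Omega=\set{(\xi,x_3):\ \xi\neq0,\quad
|\arg\xi-\beta x_3-\pi|<\tfrac\pi{2k},\quad |x_3|<\tfrac\pi2},
\]
and the boundary rays are the four horizontal edges of $\Omega$.
\end{lem}

\begin{proof}
Let $n_\pm(t)=e^{i(\beta t\pm\gamma\pi/2)}$ be the limiting normals from
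\eqref{Turn}. By \eqref{Expand},
$\re(f\bar n_+)\to\re(f_\infty\bar n_+)$ as $s\to+\infty$. On the two
half-lines of $\partial D$ which go to $s=+\infty$, we have
$\re(f\bar n_+)=p=0$. So $f_\infty$ is orthogonal to both $n_+(\pi/2)$
and $n_+(-\pi/2)$. These vectors make an angle $\pi\beta\in(0,\pi)$, so
$f_\infty=0$. Similarly $f_{-\infty}=0$.

Fix $|t|<\pi/2$. By \eqref{Turn}, $v$ increases from $\arg n_-$ to
$\arg n_+$, through the total angle $\gamma\pi<\pi$. By \eqref{Derivs},
$\re(f\bar n_+)$ is therefore strictly increasing in $s$, and it tends to
$0$ as $s\to+\infty$. Likewise $\re(f\bar n_-)$ is strictly decreasing,
and it tends to $0$ as $s\to-\infty$. So the level curve is embedded and
lies in $\set{\re(\xi\bar n_\pm)<0}$, which is the slice of $\Omega$ at
height $t$. The boundary rays have the directions $\pm in_\pm$, and these
are the edges of $\Omega$. Properness follows from \eqref{Expand}.
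\end{proof}

\begin{proof}[Proof of Theorem \ref{CyclicThm}: existence]
By reflection we may take $\theta=2\pi\beta>0$. Extend the piece above by
rotating by $180^\circ$ about its boundary rays, repeatedly. To follow
the copies, project the complement of the axis to the cylinder with
coordinates $(\arg\xi-\beta x_3,\,x_3)$. The wedge $\Omega$ projects to a
rectangle with sides $\pi/k$ and $\pi$, and the rotations act as point
reflections in its corners. The group they generate permutes the black
rectangles of a checkerboard simply transitively. So the copies have
disjoint interiors, and each ray bounds exactly two of them.

The union $\Sigma$ is smooth along the rays by Schwarz reflection. At
each of its points on the axis, $2k$ copies close up to a disk. In the
coordinate $(w\mp\alpha)^{1/k}$ on this disk, $dh$ has a zero of order
$k-1$ and $g$ has a zero or pole of the same order, so $\Sigma$ is
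regular there. Thus $\Sigma$ is a connected, properly embedded minimal
surface.

The group contains the rotation by $2\pi/k$. It also contains the
translation $(0,2\pi)$ of the cylinder, which is $S_\theta$. After adding
its $2k$ ends, $\Sigma/S_\theta$ has a cell decomposition with $2k$
faces, $4k$ edges and $2k+2$ vertices. So it is a sphere, and $\Sigma$ is
a $\theta$-tower. It is cyclic by Lemma \ref{CyclicLem}.
\end{proof}

\appendix
\section{Large twist}\label{App}
Here we prove Proposition \ref{TwistProp}. The period condition alone
does not suffice for this. Indeed, \eqref{PFormula} holds for all
$\beta>0$. When $\beta$ is close to $2$, the right side of
\eqref{MainEq} is positive and $A/B$ takes every positive value. So we
must use embeddedness, and the argument is topological.

Let $\Sigma$ be a cyclic tower and suppose that $\beta>1$. Away from the
axis, put
\[
\varphi=\arg f,\qquad \psi=\varphi-\beta x_3 .
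\]
The form $d\psi$ is single valued and descends to $M$. Its zeros are the
points where $\Sigma$ is tangent to the foliation of the complement of
the axis by half-helicoids of twist $\beta$. We show first that there
are no such points, and then that there must be one.

\begin{lem}\label{RadoLem}
The form $d\psi$ has no zeros.
\end{lem}

\begin{proof}
We count indices on the sphere $\overline M$. By Lemma \ref{NormalLem},
$M$ meets the axis at exactly two points, and does so orthogonally. Near
each of them $d\psi$ is a bounded perturbation of the angle form, and so
has index $+1$.

At an end, $\zeta$ is a local coordinate on $\overline M$. By
\eqref{Expand},
\[
\psi=\mathrm{const}+\frac\beta{\beta-1}\im(a\zeta)+O(|\zeta|^2),
\]
and the error term has gradient $O(|\zeta|)$ because $\beta>1$. As
$a\neq0$, the form $d\psi$ extends continuously across the end and does
not vanish there. This applies to all the ends, since each is the image
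under a power of $J$ of one of the two ends of $D$.

Finally, $\Sigma$ is not a helicoid, as its normal is somewhere
vertical. Near a point of tangency of two distinct minimal surfaces, the
difference of their graph functions has as leading term a homogeneous
harmonic polynomial of some degree $n\geq2$. So each zero of $d\psi$ is
isolated and has index $1-n<0$. By the Poincar\'e--Hopf theorem the
indices sum to $2$, and hence there are no zeros.
\end{proof}

As $f\neq0$ on $D$, we may choose $\varphi$ continuously there. Let
$\chi=\varphi-v$, so that $p=|f|\cos\chi$. By Lemma \ref{AsympLem}, we can
normalize $\varphi$ so that $\chi\to-\pi/2$ as $s\to-\infty$. From
\eqref{Derivs},
\begin{equation}\label{PhiDerivs}
\varphi_s=\frac{\cosh u\,\cos\chi}{|f|},\qquad
\varphi_t=\frac{\sinh u\,\sin\chi}{|f|}.
\end{equation}

\begin{lem}\label{TangentLem}
For each $|t|<\tau$ we have $\chi\to-3\pi/2$ as $s\to+\infty$, and there
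is exactly one $s=s(t)$ at which $\chi=-\pi/2$. The function $s(t)$ is
smooth, and $\varphi_s>0$ for $s<s(t)$.
\end{lem}

\begin{proof}
Let $\Delta$ denote the total change of a quantity along the level curve
at height $t$. This curve is embedded, avoids the origin, and is
disjoint from its rotation by $2\pi/k$. We claim that
$|\Delta\varphi|\leq2\pi/k$. Otherwise the arcs $\log f$ and
$\log f+2\pi i/k$, all of whose ends have real part tending to
$+\infty$, would have interlaced limiting imaginary parts, and so would
cross.

By \eqref{Turn}, $\Delta v=2\gamma(\pi-\tau)$ lies in
$[\pi-\pi/k,\,2\pi-2\pi/k)$. Hence $\Delta\chi=\Delta\varphi-\Delta v$
lies in $(-2\pi,\pi/2]$. By Lemma \ref{AsympLem}, $\Delta\chi$ is an odd
multiple of $\pi$. So $\Delta\chi=-\pi$.

Wherever $\cos\chi=0$, \eqref{PhiDerivs} and \eqref{Turn} give
$\chi_s=-v_s<0$. So $\chi$ takes each value in $\pi/2+\pi\mathbb Z$ at
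most once, crossing it transversally and downwards. Since $p>0$ for
$s\ll0$, the function $\chi$ starts out in $(-\pi/2,\pi/2)$. It must
leave this interval, and it can only do so through $-\pi/2$. The
remaining claims follow from the implicit function theorem and
\eqref{PhiDerivs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{TwistProp}]
Since $\beta$ is not an integer, it suffices to rule out $\beta>1$. We
produce a critical point of $\psi$ in $D$, contradicting Lemma
\ref{RadoLem}.

Suppose first that $\tau<\pi/2$. Along the curve $s=s(t)$ we have
\[
p=0,\qquad \psi_s=0,\qquad \psi_t=-\frac{\sinh u}{|f|}-\beta .
\]
By Lemmas \ref{BdryLem} and \ref{AsympLem}, $p>0$ on
$\partial D\setminus\set{\pm\alpha}$, and also on all of $\overline D$
for large $|s|$. So this curve tends to $\pm\alpha$ as $t\to\pm\tau$. At
both points $f\to0$, while $u\to-\infty$ at $\alpha$ and $u\to+\infty$ at
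$-\alpha$. Thus $\psi_t\to\pm\infty$ along the curve as $t\to\pm\tau$,
and $\psi_t$ vanishes somewhere on it. This is a critical point.

Now suppose that $\tau=\pi/2$. Let $\psi_\pm$ be the limits of $\psi$ as
$s\to\pm\infty$. They are constants, by Lemma \ref{AsympLem}, and
\[
\psi_+-\psi_-=\Delta v+\Delta\chi=\gamma\pi-\pi<0 .
\]
By Lemma \ref{BdryLem}, $\psi$ is constant on each half-line of
$\partial D$, and so equals $\psi_+$ or $\psi_-$ there. By
\eqref{Normal}, near $\alpha$ and $-\alpha$ the function $f$ is
asymptotic to a nonzero multiple of $\overline{(w-\alpha)^{1/k}}$ and of
$(w+\alpha)^{1/k}$ respectively. So near either point $\psi$ is, up to
$o(1)$, an affine function of the polar angle, and its limiting values
lie in $[\psi_+,\psi_-]$.

Thus $\limsup\psi\leq\psi_-$ at every boundary point of $D$ and at both
ends. On the other hand, Lemma \ref{TangentLem} gives $\psi>\psi_-$ on
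the curve $s=s(t)$. Hence $\psi$ has a maximum in $D$, which is again a
critical point.
\end{proof}

\end{document}
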